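\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Fact}{Fact}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lg}{{}^L\mathfrak{g}}
\newcommand{\LG}{{}^LG}
\newcommand{\ghat}{\widehat{\mathfrak{g}}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Monodromy-free opers with irregular singularity]{A short proof of the
finiteness theorem for monodromy-free opers with irregular singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feigin, Frenkel and Rybnikov described the spectra of the quantum shift of
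argument subalgebras in terms of opers. Their description rests on a theorem
about opers on $\PP^1$ with a regular singularity of given integral residue at
$0$ and a singularity of order two with nilpotent leading term at $\infty$:
only one of them has trivial monodromy. They proved it using formal normal
forms and Stokes sectors. We give a one-page proof, uniform for all simple Lie
algebras, which uses neither. We apply the powers of the connection to a single
monomial and estimate the order of the resulting pole at $0$ in two ways.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex simple Lie algebra $\g$, and let $\LG$ be the adjoint group of
its Langlands dual $\Lg$. Each $\mu\in\g^*$ determines a commutative subalgebra
$\A_\mu\subset U(\g)$, the \emph{quantum shift of argument subalgebra}
\cite{Ryb1,FFTL}. Feigin, Frenkel and Toledano Laredo \cite{FFTL} identified
$\A_\mu$, for regular $\mu$, with the algebra of functions on a space of
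$\LG$-opers on $\PP^1$. They showed that each joint eigenvalue of $\A_\mu$ on
the irreducible finite-dimensional module $V_\la$ is a monodromy-free oper in a
certain affine subspace $\Op_{\LG}(\PP^1)^\la_{\pi(-\mu)}$.

The converse is due to Feigin, Frenkel and Rybnikov \cite{FFR}. They reduced it
to the case where $\mu$ is a principal nilpotent element $f$. The affine
subspace is then denoted by $\Op_{\LG}(\PP^1)^\la_0$, and the statement needed
is Theorem~1 of \cite{FFR}.

\medskip

\noindent{\bf Main Theorem.} {\em For every dominant integral weight $\la$, the
monodromy-free opers in $\Op_{\LG}(\PP^1)^\la_0$ form a $0$-dimensional set,
and the no-monodromy conditions form a regular sequence.}

\medskip

The purpose of this paper is to give an elementary proof of this theorem. Its
two principal consequences, also due to \cite{FFR}, are as follows (see
Corollaries~\ref{cor-B} and~\ref{cor-A}).

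\medskip

\noindent{\bf Theorem A.} {\em If $\mu$ is generic, then $V_\la$ has a basis of
joint eigenvectors of $\A_\mu$ with distinct eigenvalues, and these eigenvalues
are exactly the monodromy-free opers in $\Op_{\LG}(\PP^1)^\la_{\pi(-\mu)}$.}

\medskip

\noindent{\bf Theorem B.} {\em The highest weight vector generates $V_\la$ over
$\A_f$, and $V_\la$ is isomorphic, as an $\A_f$-module, to the quotient of
$\C[\Op_{\LG}(\PP^1)^\la_0]$ by the no-monodromy conditions.}

\medskip

The proof of the Main Theorem in \cite{FFR} passes to a ramified cover, applies
the Hukuhara--Turrittin--Levelt theorem and Sibuya's sectorial normalization
theorem, and follows decaying solutions across Stokes rays. A non-regular
leading coefficient requires a separate discussion. This is the only proof we
have found in the literature; later work such as \cite{Ryb3} quotes the results
of \cite{FFR}.

Our proof is a computation with Laurent polynomials and has no cases. It uses
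Kostant's theorem that his slice contains only one nilpotent element, and
Gr\"onwall's inequality at the regular singular point $0$. It uses nothing from
the theory of irregular singularities.

\medskip

Several of the ideas have earlier sources. Measuring irregularity by the
iterates of a connection is classical; see Katz \cite[\S11]{Ka} and Deligne
\cite[II.1]{De}. The number $1-r$, with $r$ as in \eqref{r} below, is the slope
of the oper at $\infty$ as defined by Chen and Kamgarpour \cite{CK}, who credit
the definition to X.~Zhu. The extraction of a non-nilpotent leading term from
the canonical form of an oper belongs to that theory.

The closest earlier global statement is Halphen's theorem, extended to systems
by Gesztesy, Unterkofler and Weikard \cite[Theorem~2.4]{GUW}: if a rational
system is bounded at $\infty$ and has a meromorphic fundamental matrix, then it
has a basis of solutions that are rational functions times exponentials. One
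could also deduce the Main Theorem from this and \cite[Proposition~1]{CK}. That
route goes through a reduction to scalar equations, the scalar Halphen theorem,
an induction on the rank, and the gauge invariance of the slope. We use none of
these. What we add is the observation that the iterates of the connection are
Laurent polynomials, so that their leading terms at $\infty$ can be compared
directly with their poles at $0$.

\medskip

Section~\ref{sect-prelim} fixes the notation and lists the results we quote.
Section~\ref{sect-results} states the Main Theorem precisely and derives
Theorems A and B from it. The proof is in section~\ref{sect-proof}, which can
be read immediately after section~\ref{sect-opers} and the statement of
Theorem~\ref{main}.

\section{Preliminaries}\label{sect-prelim}

\subsection{Opers on the projective line}\label{sect-opers}

Choose a triangular decomposition
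$\g=\mathfrak n\oplus\mathfrak h\oplus\mathfrak n_-$. Let $\Delta_+$ be the set
of positive roots and $\rho$ their half-sum. We regard $\mathfrak h^*$ as a
Cartan subalgebra of $\Lg$. The eigenspaces of $\ad\rho$ give the principal
gradation
\[
\Lg=\bigoplus_{i=-d}^{d}\Lg_i .
\]
Let $\{p_{-1},2\rho,p_1\}$ be a principal $\mathfrak{sl}_2$-triple with
$p_{\pm1}\in\Lg_{\pm1}$. Extend $p_1$ to a basis $p_1,\dots,p_\ell$ of its
centralizer, with $p_j\in\Lg_{d_j}$. The $d_j$ are the exponents. By
\cite{Ko1}, the list of the numbers $1,\dots,d_j$ for $j=1,\dots,\ell$ is a
rearrangement of the list of the heights $\langle\alpha^\vee,\rho\rangle$,
$\alpha\in\Delta_+$. In particular, $\sum_j d_j=|\Delta_+|$.

\begin{Fact}[Kostant \cite{Ko2}]\label{kostant}
The slice $p_{-1}+\sum_j\C p_j$ consists of regular elements and meets every
regular adjoint orbit exactly once. In particular, its only nilpotent element
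is $p_{-1}$.
\end{Fact}

Given $\mu\in\g^*$, let $p_{-1}+\sum_j\overline\mu_jp_j$ be the corresponding
point of the slice under the identifications
$\g^*/\!/G=\mathfrak h^*/W=\Lg/\!/\LG$, where $G$ is the adjoint group of $\g$.
If $\mu$ is nilpotent, all $\overline\mu_j$ vanish. Writing opers in canonical
form \cite{BD,FFTL}, we may define $\Op_{\LG}(\PP^1)_{\pi(-\mu)}$ as the affine
space of operators
\begin{equation}\label{oper}
\nabla=\partial_t+p_{-1}+\sum_{j=1}^{\ell}
\Big(\overline\mu_j+\sum_{n=0}^{d_j}u_{j,n}t^{-n-1}\Big)p_j,
\qquad u_{j,n}\in\C .
\end{equation}
We let $\nabla$ act on $\Lg$-valued functions through the adjoint
representation. Since $\LG$ is adjoint, the oper is \emph{monodromy-free}
exactly when all solutions of $\nabla\phi=0$ are single-valued on $\C^\times$.

Conjugation by $t^{\ad\rho}$ gives
\begin{equation}\label{fuchs}
t^{\ad\rho}\circ\nabla\circ t^{-\ad\rho}=\partial_t+t^{-1}\ad B(t),
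\end{equation}
where
\[
B(t)=p_{-1}-\rho+\sum_{j=1}^{\ell}
\Big(\overline\mu_jt^{d_j+1}+\sum_{n=0}^{d_j}u_{j,n}t^{d_j-n}\Big)p_j
\]
is a polynomial. For a dominant integral weight $\la$, the subspace
$\Op_{\LG}(\PP^1)^\la_{\pi(-\mu)}$ consists of the opers for which $B(0)$ is
conjugate to $-\la-\rho$. The automorphism $\exp(\frac12\ad p_1)$ takes $B(0)$
to $p_{-1}+\frac14p_1+\sum_ju_{j,d_j}p_j$. By Fact~\ref{kostant}, the condition
therefore assigns a definite value $c_j$ to each $u_{j,d_j}$.

There remain $|\Delta_+|$ free coordinates $u_{j,n}$, $0\le n<d_j$. We denote
them collectively by $u$. In particular, $\Op_{\LG}(\PP^1)^\la_0$ consists of
the operators
\begin{equation}\label{nilp}
\nabla=\partial_t+p_{-1}+\sum_{j=1}^{\ell}
\Big(c_jt^{-d_j-1}+\sum_{n=0}^{d_j-1}u_{j,n}t^{-n-1}\Big)p_j .
\end{equation}

The \emph{no-monodromy conditions} are the polynomials supplied by the
following local result. We need it only for the assertions that mention them.

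\begin{Fact}[Frenkel and Gaitsgory {\cite[\S2.9]{FG}}]\label{equations}
There are polynomials $P_\alpha$, $\alpha\in\Delta_+$, in $u$ and the
$\overline\mu_j$, such that an oper in $\Op_{\LG}(\PP^1)^\la_{\pi(-\mu)}$ is
monodromy-free if and only if all $P_\alpha$ vanish on it. If
$\deg u_{j,n}=d_j-n$ and $\deg\overline\mu_j=d_j+1$, then $P_\alpha$ is
homogeneous of degree $\langle\alpha^\vee,\la+\rho\rangle$.
\end{Fact}

For fixed $\mu$ we write $P^\mu_\alpha\in\C[u]$ for these polynomials, and put
$\R_\mu=\C[u]/(P^\mu_\alpha)_{\alpha\in\Delta_+}$. Then $P^0_\alpha$ is
homogeneous, and $P^\mu_\alpha-P^0_\alpha$ has smaller degree.

\subsection{Shift of argument subalgebras and opers}

This subsection is needed only for the corollaries. Identify $\g^*$ with $\g$
by the Killing form, and let $\{x_a\}$ be an orthonormal basis of $\g$. Let
$f\in\mathfrak n_-$ be the sum of the negative simple root vectors. Put
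$\ghat_-=t^{-1}\g[t^{-1}]$, and let $\z(\ghat)\subset U(\ghat_-)$ be the
commutative subalgebra of Feigin and Frenkel \cite{FF}. The algebra $\A_\mu$ is
the image of $\z(\ghat)$ under the homomorphism
\[
\ev_\mu:U(\ghat_-)\to U(\g),\qquad
xt^{-k}\mapsto x+\delta_{k,1}(\mu,x).
\]

\begin{Fact}\label{gaudin}
\begin{enumerate}
\item \cite{Ryb1,FFTL} We have $\A_{c\Ad(g)\mu}=\Ad(g)\A_\mu$ for all
$c\in\C^\times$ and $g\in G$.
\item \cite[Theorems 5.7 and 5.8]{FFTL} For regular $\mu$ there is an
isomorphism $\A_\mu\simeq\C[\Op_{\LG}(\PP^1)_{\pi(-\mu)}]$, and the action of
this algebra on $V_\la$ factors through $\R_\mu$.
\item \cite{Ryb2} The algebra $\z(\ghat)$ is the centralizer in $U(\ghat_-)$ of
the element $S=\sum_a(x_at^{-1})^2$.
\end{enumerate}
\end{Fact}

\section{Main results}\label{sect-results}

\subsection{Formulation of the Main Theorem}

\begin{Theorem}\label{main}
Let $\la$ be a dominant integral weight. The oper \eqref{nilp} is
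monodromy-free if and only if $u=0$. Thus $\Op_{\LG}(\PP^1)^\la_0$ contains
exactly one monodromy-free oper, and the polynomials $P^0_\alpha$,
$\alpha\in\Delta_+$, form a regular sequence in $\C[u]$.
\end{Theorem}

\subsection{Corollaries}

The deductions below follow \cite[\S3.2]{FFR} with small changes. We include
them so that Theorems A and B are proved without appeal to that paper. The
multi-point versions are also deduced from Theorem~\ref{main} in
\cite[\S3.2]{FFR}, and we do not repeat that step.

\begin{Corollary}\label{cor-B}
Let $v_\la\in V_\la$ be a highest weight vector. The map $\R_0\to V_\la$,
$a\mapsto av_\la$, given by the action of $\A_f$, is bijective.
\end{Corollary}

\begin{proof}
Note that $\R_f=\R_0$. By Theorem~\ref{main}, this is a finite-dimensional
graded complete intersection, with Poincar\'e series
\[
\prod_{\alpha\in\Delta_+}
\frac{1-q^{\langle\alpha^\vee,\la+\rho\rangle}}
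     {1-q^{\langle\alpha^\vee,\rho\rangle}} .
\]
So $\dim\R_0=\dim V_\la$ by Weyl's formula. The socle of $\R_0$ is its
one-dimensional top component, of degree
$s=\sum_{\alpha\in\Delta_+}\langle\alpha^\vee,\la\rangle$, and every nonzero
ideal contains it.

We have $\ev_f(S)=\sum_ax_a^2+2f$, and the Casimir element acts on $V_\la$ by a
scalar. Hence some $a\in\R_0$ acts on $V_\la$ as $f$. Since $f$ is nilpotent,
$a$ has no constant term, so $a^s$ lies in the socle. For the principal
$\mathfrak{sl}_2$ containing $f$, the vector $v_\la$ is a highest weight vector
of weight $s$. Therefore $a^sv_\la=f^sv_\la\ne0$. The annihilator of $v_\la$
does not contain the socle, so it is zero. Our map is thus an injection between
spaces of equal dimension.
\end{proof}

\begin{Corollary}\label{cor-A}
For every regular $\mu$, the $\A_\mu$-module $V_\la$ is isomorphic to $\R_\mu$,
so its joint eigenvalues are exactly the monodromy-free opers in
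$\Op_{\LG}(\PP^1)^\la_{\pi(-\mu)}$. For generic $\mu$, the action is
diagonalizable with simple spectrum.
\end{Corollary}

\begin{proof}
Consider the set of $\mu$ for which $V_\la$ is a cyclic $\A_\mu$-module. It is
open, because $\ev_\mu(b)$ is polynomial in $\mu$ for each $b\in\z(\ghat)$. It
contains $f$ by Corollary~\ref{cor-B}, and it is stable under conjugation and
scaling by Fact~\ref{gaudin}(1). By Fact~\ref{kostant} for $\g$, a regular
$\mu$ is conjugate to $f+y$ with $y\in\mathfrak n$. If $\rho^\vee$ is the
half-sum of the positive coroots, then $c\Ad(c^{\rho^\vee})(f+y)\to f$ as
$c\to0$. So the set contains every regular $\mu$, and $V_\la$ is a quotient of
$\R_\mu$. As $P^0_\alpha$ is the leading term of $P^\mu_\alpha$, we have
$\dim\R_\mu\le\dim\R_0=\dim V_\la$. This proves the first assertion.

Let $*$ be the antilinear anti-involution of $\g$ equal to $-1$ on a compact
real form. Extend it to $U(\g)$, and to $U(\ghat_-)$ by
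$(xt^{-k})^*=x^*t^{-k}$. It fixes $S$, so it preserves $\z(\ghat)$ by
Fact~\ref{gaudin}(3). Take a regular $\mu$ with $\mu^*=\mu$. Then $\ev_\mu$
commutes with $*$, so $\A_\mu$ acts on $V_\la$ by commuting normal operators
and is diagonalizable. Since there is a cyclic vector, the spectrum is simple.
Hence $\ev_\mu(b)$ has $\dim V_\la$ distinct eigenvalues for some
$b\in\z(\ghat)$. For this $b$, that is a Zariski open condition on $\mu$.
\end{proof}

\subsection{Idea of the proof of the Main Theorem}

The operator \eqref{nilp} preserves the space $\Lg[t,t^{-1}]$ of Laurent
polynomials. We apply its powers to a monomial $t^Mx$ with $M$ large. If the
monodromy is trivial, then $\nabla$ is conjugate to $\partial_t$ by a matrix
meromorphic at $0$. Differentiating a holomorphic function creates no poles, so
the poles of $\nabla^k(t^Mx)$ stay bounded. If $u\ne0$, then in a suitable
gradation the leading part of $\nabla$ is a non-nilpotent operator which lowers
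the degree and involves no derivative. Then the poles are unbounded.

\section{Proof of the Main Theorem}\label{sect-proof}

Throughout this section, $\nabla$ is the operator \eqref{nilp}.

\subsection{Trivial monodromy bounds the poles}

\begin{Lemma}\label{bounded}
If $\nabla$ is monodromy-free, there is an integer $M\ge0$ such that
\[
\nabla^k(t^Mx)\in t^{-M}\,\Lg[t]\qquad\text{for all }x\in\Lg,\ k\ge0 .
\]
\end{Lemma}

\begin{proof}
By assumption there is a single-valued fundamental matrix
$\Phi:\C^\times\to GL(\Lg)$, so that
$\nabla=\Phi\circ\partial_t\circ\Phi^{-1}$. By \eqref{fuchs}, the matrix
$\Psi=t^{\ad\rho}\Phi$ satisfies
\[
t\,\Psi'=-(\ad B)\Psi,\qquad t\,(\Psi^{-1})'=\Psi^{-1}\ad B .
\]
Gr\"onwall's inequality along rays gives $\|\Psi(t)^{\pm1}\|=O(|t|^{-b})$ as
$t\to0$, where $b=\max_{|t|\le1}\|\ad B(t)\|$. Hence $t^M\Phi$ and
$t^M\Phi^{-1}$ are holomorphic at $0$ for some $M\ge0$. Now
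\[
\nabla^k(t^Mx)=\Phi\cdot\partial_t^k\big(t^M\Phi^{-1}x\big).
\]
The second factor is holomorphic at $0$, so the Laurent polynomial on the left
has a pole of order at most $M$.
\end{proof}

\subsection{The $\mathfrak{sl}_2$ case}

This example is not used below, but it shows the mechanism. Here
\[
\nabla=\partial_t+p_{-1}+(c_1t^{-2}+ut^{-1})p_1 .
\]
Give $t$ the weight $1$, $\rho$ the weight $0$, and $p_{\pm1}$ the weights
$\pm\frac12$. The part $X=p_{-1}+ut^{-1}p_1$ of $\nabla$ lowers weights by
$\frac12$, and the other two terms lower them by more. Since
$(\ad X)^2\rho=4ut^{-1}\rho$, we get
\[
\nabla^{2k}(t^M\rho)=(4u)^k\,t^{M-k}\rho+\text{terms of smaller weight}.
\]
For $k>2M$, this is compatible with Lemma~\ref{bounded} only if $u=0$.

\subsection{General case}

\begin{Lemma}\label{unbounded}
If $u\ne0$, there is $x\in\Lg$ such that, for every integer $M$, the order of
the pole of $\nabla^k(t^Mx)$ at $0$ tends to infinity with $k$.
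\end{Lemma}

\begin{proof}
Put
\begin{equation}\label{r}
r=\min\Big\{\frac{n+1}{d_j+1}\ :\ 0\le n<d_j,\ u_{j,n}\ne0\Big\},
\qquad\text{so that}\quad 0<r<1 .
\end{equation}
Grade $\Lg[t,t^{-1}]$ by giving $t^m\,\Lg_i$ the weight $m+ri$. Each nonzero
term of $\nabla$ lowers the weight by a fixed amount:
\begin{itemize}
\item $\partial_t$ lowers it by $1>r$;
\item $p_{-1}$ lowers it by $r$;
\item $c_jt^{-d_j-1}p_j$ lowers it by $1+(1-r)d_j>r$;
\item $u_{j,n}t^{-n-1}p_j$ lowers it by $n+1-rd_j\ge r$, with equality exactly
when $n+1=r(d_j+1)$.
\end{itemize}
Thus $\nabla$ is the sum of $\ad X(t)$, which lowers the weight by $r$, and of
terms which lower it by more, where
\[
X(t)=p_{-1}+\sum_{n+1=r(d_j+1)}u_{j,n}t^{-n-1}p_j .
\]
Each $j$ occurs at most once in this sum, and at least one coefficient is
nonzero. So $X(1)$ is a point of Kostant's slice other than $p_{-1}$. By
Fact~\ref{kostant}, $\ad X(1)$ is not nilpotent. Since $\Lg$ has a finite
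homogeneous basis, there are $i$ and $x\in\Lg_i$ with $(\ad X(1))^kx\ne0$ for
all $k$.

The component of weight $M+ri-kr$ in $\nabla^k(t^Mx)$ is $t^M(\ad X(t))^kx$. It
is nonzero, as one sees by setting $t=1$. Hence $\nabla^k(t^Mx)$ has a nonzero
component in some $t^m\,\Lg_{i'}$ with $m+ri'=M+ri-kr$. As $|i|,|i'|\le d$, we
obtain $m\le M+2rd-kr$, which tends to $-\infty$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{bounded} and~\ref{unbounded}, a monodromy-free oper \eqref{nilp}
has $u=0$. Conversely, if $u=0$, then $B(t)=B(0)$ is conjugate to $-\la-\rho$,
so $\ad B(0)$ is diagonalizable with integer eigenvalues. By \eqref{fuchs},
$t^{-\ad\rho}\,t^{-\ad B(0)}$ is then a single-valued fundamental matrix.

By Fact~\ref{equations}, the $P^0_\alpha$ are therefore $|\Delta_+|$
homogeneous polynomials of positive degree, in $|\Delta_+|$ variables of
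positive degree, whose only common zero is the origin. They form a homogeneous
system of parameters of $\C[u]$. Since $\C[u]$ is Cohen--Macaulay, they form a
regular sequence.
\end{proof}

\begin{Remark}
Nilpotency of $\mu$ enters only through the inequality $r>0$. A nonzero term
$\overline\mu_jp_j$ in \eqref{oper} corresponds to $n=-1$ in \eqref{r}. It
would give $r=0$, and the leading part of $\nabla$ would no longer lower the
weight.
\end{Remark}

\end{document}
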